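\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\phiv}{\phi^{\mathsf V}}
\newcommand{\var}{\mathsf{Var}}
\newcommand{\sse}{\textsf{SSE}}
\newcommand{\yes}{\textsc{Yes}}
\newcommand{\no}{\textsc{No}}
\newcommand{\mybox}[1]{\begin{center}\fbox{\begin{minipage}{0.95\linewidth}#1\end{minipage}}\end{center}}

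\title{A Martingale Proof of the Hardness of\\ Approximating Vertex Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the hardness of approximating the vertex expansion of a graph $H=(Z,E)$,
\[ \phiv(H)=\min_{\emptyset\ne S\subsetneq Z}\ |Z|\cdot\frac{|N(S)|}{|S|\,|Z\setminus S|}. \]
Louis, Raghavendra and Vempala proved that, under the Small-Set Expansion (\sse) hypothesis, it is hard to tell $\phiv\le\eps$ from $\phiv\ge\Omega(\min\{1,\sqrt{\eps\log d}\})$ in graphs of maximum degree $d\ge 100/\eps$. We give a short, elementary proof of this theorem at full strength, starting from the original form of the hypothesis.

The proof uses no invariance principle, Gaussian isoperimetry, Fourier analysis or decoding of a unique game. Small-set expansion implies that a certain martingale rarely makes a large jump. The mean of such a martingale can be shifted by order $\sqrt{\eps\log d}$ times its variance, using a change of measure whose density rarely exceeds $d^{1/4}$. This shift is the lower bound on vertex expansion.
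\end{abstract}

\section{Introduction}

Vertex expansion measures how many vertices must be removed to cut a set off from the rest of a graph. For a graph $H=(Z,E)$ and a set $S\subseteq Z$, let $N(S)$ be the set of vertices outside $S$ with a neighbor in $S$. Writing $\mu$ for the uniform probability measure, put
\[ \phiv(S)=\frac{\mu(N(S))}{\mu(S)(1-\mu(S))},\qquad \phiv(H)=\min_{\emptyset\neq S\subsetneq Z}\phiv(S). \]
Louis, Raghavendra and Vempala \cite{LRV13} gave an algorithm that finds a set of vertex expansion $O(\sqrt{\phiv\log d})$ in a graph of maximum degree $d$. Their main theorem says that this guarantee is optimal under the Small-Set Expansion hypothesis. One consequence is that constant vertex expansion is hard to certify, although an eigenvalue certifies constant edge expansion. The purpose of this paper is to prove their main theorem more simply.

\paragraph{Related Work.}
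In terms of the number $n$ of vertices, vertex expansion has an $O(\sqrt{\log n})$-approximation \cite{FHL08}, and a set of expansion $O(\sqrt{\phiv\log n/\log\log n})$ can be found efficiently \cite{Spa26}. Recent preprints give NP-hardness of every constant factor for uniform sparsest cut \cite{Ope26} and for treewidth \cite{Bon26}. Their statements do not give the dependence on $\eps$ and $d$ considered here.

The proof in \cite{LRV13} builds on Raghavendra, Steurer and Tulsiani \cite{RST12}. It analyzes a dictatorship test by Gaussian isoperimetry and the invariance principle of \cite{IM12}, bounds an eigenvalue of a folded instance, and decodes influential coordinates through a lemma of \cite{RST12}. Four further reductions then make the weights uniform, reduce the degree, remove a balance constraint, and pass from two-sided to outer boundaries. The theorem was later applied to hypergraphs \cite{CLTZ18}, and its method was extended to Strong Unique Games \cite{GL21}. We know of no earlier proof of it by a different route.

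Our argument borrows several ideas.
\begin{itemize}\itemsep=0pt
\item Randomly permuted, slightly noisy tuples of about $1/\delta$ vertices come from \cite{RS10,RST12}.
\item Letting each vertex specify which of its coordinates may change is the idea behind the gadget of \cite{LRV13} and the subcube test of Bansal and Khot \cite{BK09}. Manurangsi \cite{Man17} combined that test with small-set expansion. Reducing the degree by sampling also follows \cite{LRV13}.
\item Steering a Doob martingale through a random subset of its coordinates is the method of the $p$-tampering attacks \cite{ACMPS14,MDM18}, which shift a mean by order $p$ times the variance. Closest to our Section~\ref{sec:iso} is the work of Eldan, Wigderson and Wu \cite{EWW22}. They steer a martingale with small steps, at a controlled cost in entropy, to prove the ``it ain't over till it's over'' theorem without the invariance principle. Majority is Stablest also has proofs that avoid the invariance principle \cite{DMN13,EMR22}.
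\item Very small sets are handled by a random concentrator, as in Pinsker \cite{Pin73}.
\end{itemize}
What we add is a steering rule that yields the tradeoff $\sqrt{\eps\log d}$ (Lemma~\ref{lem:tilt}), a direct passage from small-set expansion to small martingale steps (Lemma~\ref{lem:jumps}), and a reduction for which these suffice.

\paragraph{Small Set Expansion Hypothesis.}
For a regular graph $G$ on vertex set $V$, the edge expansion $\Phi(C)$ of $C\subseteq V$ is the probability that one random step from a uniform vertex of $C$ leaves $C$.

\begin{problem}[$\sse(\gamma,\delta)$]
Given a regular graph $G$, decide which of the following holds.
\begin{description}\itemsep=0pt
\item[\yes:] Some $C\subseteq V$ with $\mu(C)=\delta$ has $\Phi(C)\le\gamma$.
\item[\no:] Every $C\subseteq V$ with $\mu(C)=\delta$ has $\Phi(C)\ge1-\gamma$.
\end{description}
\end{problem}

The hypothesis of Raghavendra and Steurer \cite{RS10} is that for each $\gamma>0$ this problem is NP-hard for some $\delta>0$. We call a problem \emph{\sse-hard} if, for some $\gamma>0$ and every $\delta>0$, $\sse(\gamma,\delta)$ reduces to it in polynomial time. Like the reduction of \cite{LRV13}, ours is randomized. It outputs one simple unweighted graph, which falls in the correct case with probability at least $2/3$.

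\paragraph{Formal Statement of Results.}

\begin{theorem}\label{thm:main}
There is an absolute constant $d_0$ with the following property. For every $0<\eps\le1/10$ and every integer $d\ge\max\{d_0,100/\eps\}$, it is \sse-hard to decide which of the following holds for a graph $H$ of maximum degree at most $d$.
\begin{description}\itemsep=0pt
\item[\yes:] Some set $S$ with $1/4\le\mu(S)\le1/2$ has $\phiv(S)\le\eps$.
\item[\no:] $\phiv(H)\ge\frac1{4000}\min\{1,\sqrt{\eps\log d}\}$.
\end{description}
\end{theorem}

This implies \cite[Theorem 1.3]{LRV13}, which asserts no gap for the parameters left out here (Remark~\ref{rem:range}). The proof needs the hypothesis only for $\gamma=d^{-15}$. Taking $d\ge e^{1/\eps}$ gives \cite[Theorem 1.4]{LRV13}.

\begin{corollary}
For every $\eps>0$, it is \sse-hard to tell $\phiv(H)\le\eps$ from $\phiv(H)\ge1/4000$.
\end{corollary}

\section{Proof Overview}

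\paragraph{The Two-Choice Gadget.}
A vertex of $H$ is a \emph{menu} with $R\approx1/(2\delta)$ positions. Most positions offer one vertex of $G$, and a fraction $1/k=\Theta(\eps)$ of them offer two. To move to a neighbor, we select one vertex in each position by fair coins, move the selected vertices along edges of $G$, shuffle them, and extend the result to a new menu. Suppose $C$ is a non-expanding set of measure $\delta$. Then whether the selection meets $C$ is almost always preserved by the walk. It depends on the coins for at most a $1/k$ fraction of the menus, and these menus are essentially a vertex separator.

\paragraph{Soundness Analysis of the Gadget.}
Fix a set $S$ of menus, and let $g(y)$ be the probability of arriving in $S$ from the selection $y$. Toss the coins in order, and bias each one toward the option with the larger conditional expectation of $g$, by $t$ times the difference. This raises the mean of $g$ by about $(t/k)\var[g]$. The density of the biased coins with respect to the fair ones is typically $\exp(O(t^2/k))$. For $t$ a small multiple of $\sqrt{k\log d}$ this is a small power of $d$, so $d$ fair samples find whatever the biased coins find. The menus with a neighbor in $S$ therefore exceed $S$ in measure by order $\sqrt{(\log d)/k}\,\var[g]$.

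\paragraph{Reduction from Small-Set Expansion.}
The biases are valid probabilities only if the increments of the martingale are smaller than about $1/t$. This is the one place where the expansion of $G$ is used. Each increment has the form $Gh$ for a bounded function $h$ on $V$, and the shuffle forces $\|h\|_2^2$ to be of order $\delta$. So $h$ is large only on a small set. In a small-set expander, $Gh$ is then large on a much smaller set.

\subsection{Notation}
Every finite set carries its uniform measure $\mu$, and norms are taken with respect to $\mu$. Logarithms are natural, and $O(\cdot)$ and $\Omega(\cdot)$ hide absolute constants. We fix $\eps$ and $d$ as in Theorem~\ref{thm:main}, and freely use that $d\ge d_0$ is large. Set
\begin{equation}\label{eq:params}
k=\Big\lceil\frac{16}{\eps}\Big\rceil,\qquad
s=\min\Big\{\frac12,\ \frac1{34}\sqrt{\frac{\log d}{k}}\Big\},\qquad
\tau=\frac1{4d},\qquad \gamma=d^{-15}.
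\end{equation}
Then $160\le k\le0.16d+1\le d/5$ and $s=\Omega(d^{-1/2})$.

\subsection{Organization}
Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:iso} analyzes the gadget, and Section~\ref{sec:red} uses it to turn $G$ into a Markov chain. Section~\ref{sec:sample} samples $H$ from the chain, and Section~\ref{sec:final} concludes.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Martingales.}
Let $y$ be uniform in $V^R$, and let $\E_i$ denote the average over $y_i$ alone. For $g:V^R\to[0,1]$, put $g_i=\E[g\mid y_1,\dots,y_i]$. The \emph{increments} of $g$ are $\Delta_i=g_i-g_{i-1}$. They satisfy $|\Delta_i|\le1$ and $\E_i\Delta_i=0$. Hence they are orthogonal, and
\[ \sum_i\E\Delta_i^2=\var[g]=\E g^2-(\E g)^2. \]

\begin{definition}
The function $g$ has \emph{small jumps} if $\sum_i\P[|\Delta_i|>\tau]\le d^{-3}$.
\end{definition}

\paragraph{Small-Set Expanders.}
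We write $v'\sim G(v)$ for a random neighbor of $v$, and $(Gh)(v)=\E_{v'\sim G(v)}h(v')$. Since $G$ is regular, $v'$ is uniform when $v$ is, and $\|Gh\|_2\le\|h\|_2$. For uniform $v$, let
\[ G(C,C)=\P[v,v'\in C]=\mu(C)(1-\Phi(C)). \]
The next fact is a version of the standard change of volume in \cite{RST12}.

\begin{fact}\label{fact:volume}
Let $G$ be a \no\ instance in which $j=\delta|V|$ is an integer and $j\geq2$. If $M\ge1$ and $\mu(C)\le M\delta$, then $G(C,C)\le2M^2\gamma\delta$.
\end{fact}
\begin{proof}
If $|C|\le j$, enlarge $C$ to size $j$. Otherwise let $C'$ be a random $j$-subset of $C$. It contains any two given vertices of $C$ with probability at least $j(j-1)/|C|^2\ge1/(2M^2)$. Thus $\gamma\delta\ge\E\,G(C',C')\ge G(C,C)/(2M^2)$.
\end{proof}

We assume from now on that $\delta|V|$ is an integer, that $\delta|V|\ge2$, and that $\delta\le2\gamma$. The other instances are trivial. If $\delta|V|$ is not an integer, $G$ is not a \yes\ instance. If $\delta|V|=1$, $G$ has constant size. Otherwise, if $\delta>2\gamma$, Fact~\ref{fact:volume} with $C=V$ shows that $G$ is not a \no\ instance. On such inputs the reduction outputs $K_{d+1}$ for \no, and two disjoint copies of $K_{d+1}$ for \yes.

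\section{Isoperimetry of the Two-Choice Gadget}\label{sec:iso}

In this section $V$ is any finite set and $R$ is any positive integer. A \emph{menu} is an element $z=(a,b,c)$ of
\[ Z=V^R\times V^R\times[k]^R. \]
A \emph{selection} $y\in V^R$ from $z$, together with the rejected tuple $y'$, is drawn as follows. If $c_i=1$, an independent fair coin sets $(y_i,y_i')$ to $(a_i,b_i)$ or $(b_i,a_i)$. If $c_i\ne1$, then $y_i=y_i'=a_i$.

Let $z$ be uniform. Then the pairs $(y_i,y_i')$ are independent and $y$ is uniform. Given $y_i$, the entry $y_i'$ is a fresh uniform element with probability $1/k$, and is a copy of $y_i$ otherwise.

\begin{theorem}\label{thm:iso}
Let $g:V^R\to[0,1]$ have small jumps and mean $\alpha\le1/2$. For every $T\subseteq Z$ with $\mu(T)\ge\alpha$,
\[ \mu(T)-\alpha+d^{1/4}\,\E\big[g(y)\one_{z\notin T}\big]\ \ge\ \frac{s\alpha}{9}-2d^{-3}. \]
\end{theorem}

Fix such a $g$. We first truncate its increments, and then use them to bias the coins.

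\begin{lemma}\label{lem:trunc}
There are functions $u_i=u_i(y_1,\dots,y_i)$ such that, at every point,
\[ u_i\in\{0,\Delta_i\},\qquad |u_i|\le\tau,\qquad \sum_i\E_iu_i^2\le2, \]
and such that $\sum_i\E u_i^2\ge\var[g]/2-d^{-3}$.
\end{lemma}
\begin{proof}
Let $I_i$ be the indicator of $\sum_{j\le i}\E_j\Delta_j^2\le2$. It depends only on $y_{<i}$ and is nonincreasing in $i$. Then $u_i=I_i\Delta_i\one_{|\Delta_i|\le\tau}$ has the three pointwise properties.

The sum $X=\sum_i(1-I_i)\Delta_i$ telescopes, so $|X|\le1$. It vanishes if $I_R=1$, and its terms are orthogonal. By Markov's inequality,
\[ \sum_i\E\big[(1-I_i)\Delta_i^2\big]=\E X^2\le\P[I_R=0]\le\var[g]/2. \]
So $\sum_i\E[I_i\Delta_i^2]\ge\var[g]/2$. Discarding the increments with $|\Delta_i|>\tau$ loses at most $d^{-3}$, because $g$ has small jumps.
\end{proof}

\begin{lemma}[Change of Measure]\label{lem:tilt}
There is a function $L\ge0$ of $(y,y')$ such that
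\[ \text{\rm(a) }\ \E[L\mid z]=1,\qquad
\text{\rm(b) }\ \E[Lg(y)]\ge\alpha+\frac s4\var[g]-d^{-3},\qquad
\text{\rm(c) }\ \E L^{17}\le d. \]
\end{lemma}
\begin{proof}
Define
\[ w_i=sk\,\big(u_i(y_{<i},y_i)-u_i(y_{<i},y_i')\big),\qquad L=\prod_{i=1}^R(1+w_i). \]
Since $|w_i|\le2sk\tau\le1/20$, we have $L\geq0$. Write $\bar u_i=u_i-\E_iu_i$.

(a) Fix $z$ and the coins before position $i$. Either $w_i=0$, or reversing the $i$th coin negates $w_i$. So each factor of $L$ has conditional mean $1$.

(b) Given $y$, the $w_i$ are independent, with means $s\bar u_i$. Since $1+t\ge e^{t-t^2}$ for $|t|\le1/2$,
\[ \E[L\mid y]=\prod_i(1+s\bar u_i)\ \ge\ \exp\Big(\sum_i(s\bar u_i-s^2\bar u_i^2)\Big)\ \ge\ 1+s\sum_i\bar u_i-s^2\sum_i\bar u_i^2. \]
As $\E_i\bar u_i=\E_i\Delta_i=0$, we have $\E[g\bar u_i]=\E[\Delta_i\bar u_i]=\E[\Delta_iu_i]=\E u_i^2$. Also $\E[g\bar u_i^2]\le\E\bar u_i^2\le\E u_i^2$. Therefore
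\[ \E[Lg]\ge\alpha+(s-s^2)\sum_i\E u_i^2. \]
Now use $s\le1/2$ and Lemma~\ref{lem:trunc}.

(c) Given the pairs $(y_j,y_j')$ for $j<i$, the variable $w_i$ has mean $0$ and second moment $2s^2k\,\E_i\bar u_i^2\le2s^2k\,\E_iu_i^2$. Since $|17w_i|\le1$,
\[ (1+w_i)^{17}\le e^{17w_i}\le1+17w_i+289w_i^2. \]
So $(1+w_i)^{17}\exp(-578s^2k\,\E_iu_i^2)$ has conditional mean at most $1$, and the product of these variables over $i$ has mean at most $1$. As $\sum_i\E_iu_i^2\le2$ everywhere, $\E L^{17}\le\exp(34^2s^2k)\le d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $p=\E[g(y)\one_{z\notin T}]$, and let $\Gamma=\mu(T)-\alpha+d^{1/4}p\ge0$ be the quantity to be bounded. Distinguishing $L\le d^{1/4}$ from $L>d^{1/4}$ gives
\[ Lg\ \le\ L\one_{z\in T}+d^{1/4}g\one_{z\notin T}+d^{-4}L^{17}. \]
By (a) and (c), the right side has mean at most $\mu(T)+d^{1/4}p+d^{-3}$. So (b) yields
\begin{equation}\label{eq:gain}
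\Gamma\ge\frac s4\var[g]-2d^{-3}.
\end{equation}
To bound the variance, average the inequality $g^2\ge2g\one_{z\in T}-\one_{z\in T}$. This gives
\[ \var[g]\ge2(\alpha-p)-\mu(T)-\alpha^2\ge\alpha(1-\alpha)-\Gamma\ge\alpha/2-\Gamma. \]
Substituting in \eqref{eq:gain}, we get $(1+s/4)\Gamma\ge s\alpha/8-2d^{-3}$. The theorem follows since $1+s/4\le9/8$.
\end{proof}

\section{Hardness Reduction from \sse}\label{sec:red}

We now turn an instance $G$ of $\sse(\gamma,\delta)$ into a Markov chain on menus.

\mybox{
\textbf{The Markov chain}

\smallskip
\textsf{Parameters:} $R=\lfloor1/(2\delta)\rfloor$ and $\ell=\lceil1/(d^3\delta)\rceil$.

\textsf{States:} $Z=V^R\times V^R\times[k]^R$.

\textsf{One step from $z$:}
\begin{enumerate}\itemsep=0pt
\item Draw a selection $y$ from $z$.
\item Independently for each $i$, draw $x_i\sim G(y_i)$ if $i\le R-\ell$, and draw $x_i$ uniformly from $V$ otherwise.
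\item Move to $z'=(a',b',c')$, where $a'$ is $x$ with its coordinates permuted uniformly at random, and $b',c'$ are fresh and uniform.
\end{enumerate}}

In this section $z$ is uniform. Then $y$, $x$ and $z'$ are uniform too.

\begin{theorem}[Completeness]\label{thm:complete}
If $G$ is a \yes\ instance, there are $U,B\subseteq Z$ with $1/3\le\mu(U)\le1/2$ and $\mu(B)\le1/k$ such that
\[ \P[z\notin B\text{ and exactly one of }z,z'\text{ lies in }U]\le3d^{-3}. \]
\end{theorem}
\begin{proof}
Let $\mu(C)=\delta$ and $\Phi(C)\le\gamma$. Define
\begin{align*}
U&=\{(a,b,c): a_i\in C\text{ for some }i\},\\
B&=\{(a,b,c): c_i=1\text{ and }\{a_i,b_i\}\cap C\ne\emptyset\text{ for some }i\}.
\end{align*}
Then $\mu(U)=1-(1-\delta)^R\in[1/3,1/2]$ and $\mu(B)\le2R\delta/k\le1/k$. For $z\notin B$, we have $z\in U$ if and only if $y$ meets $C$. Also $z'\in U$ if and only if $x$ meets $C$. So the event in question requires an index $i$ for which exactly one of $x_i,y_i$ lies in $C$. Such an index exists with probability at most $2R\gamma\delta+2\ell\delta\le\gamma+2d^{-3}+2\delta\le3d^{-3}$.
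\end{proof}

\begin{lemma}\label{lem:jumps}
Let $G$ be a \no\ instance, and let $f:V^R\to[0,1]$ be invariant under permutations of the coordinates. Then $g(y)=\E[f(x)\mid y]$ has small jumps.
\end{lemma}
\begin{proof}
We have $\Delta_i=0$ for $i>R-\ell$. Fix $i\le R-\ell$, and condition throughout on an arbitrary value of $y_{<i}$. Then $x_i,\dots,x_R$ are uniform, and are independent of each other and of $x_{<i}$. Put
\[ h(v)=\E[f(x)\mid x_i=v]-\E f(x). \]
Then $|h|\le1$, $h$ has mean $0$, and $\Delta_i=(Gh)(y_i)$. The variables $h(x_i),\dots,h(x_R)$ are orthogonal. By the symmetry of $f$, each has inner product $\|h\|_2^2$ with $f(x)$. Bessel's inequality gives $(R-i+1)\|h\|_2^2\le\E f(x)^2\le1$, so
\[ \|Gh\|_2^2\le\|h\|_2^2\le1/\ell\le d^3\delta. \]

Let $A=\{v:|Gh(v)|>\tau\}$ and $C=A\cup\{v:|h(v)|>\tau/2\}$. By Markov's inequality, $\mu(C)\le5d^3\delta/\tau^2=80d^5\delta$. Every $v\in A$ satisfies
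\[ \tau<|Gh(v)|\le\tau/2+\P_{v'\sim G(v)}[v'\in C]. \]
Together with Fact~\ref{fact:volume}, this gives
\[ \frac\tau2\,\mu(A)\le G(C,C)\le2(80d^5)^2\gamma\delta. \]
Hence $\P[|\Delta_i|>\tau\mid y_{<i}]=\mu(A)=O(d^{11}\gamma\delta)=O(d^{-4}\delta)$. There are fewer than $1/\delta$ indices, so the sum of these probabilities is $O(d^{-4})\le d^{-3}$.
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
If $G$ is a \no\ instance, then for all $S\subseteq T\subseteq Z$ with $\mu(S)\le1/2$,
\[ \mu(T\setminus S)+d^{1/4}\,\P[z\notin T,\ z'\in S]\ \ge\ \frac{s\,\mu(S)}9-2d^{-3}. \]
\end{theorem}
\begin{proof}
The function $f(x)=\P[z'\in S\mid x]$ is invariant under permutations. By Lemma~\ref{lem:jumps}, $g(y)=\E[f(x)\mid y]$ has small jumps. It has mean $\mu(S)$, and $g(y)=\P[z'\in S\mid z,y]$. Apply Theorem~\ref{thm:iso}.
\end{proof}

\section{Reduction from the Markov Chain to Vertex Expansion}\label{sec:sample}

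We obtain $H$ by sampling steps of the chain. Theorem~\ref{thm:sound} says nothing about very small sets, so we also join every vertex to four \emph{hubs}. The hubs are few enough to be put in the separator in the \yes\ case.

\mybox{
\textbf{The graph $H$}

\smallskip
\textsf{Vertices:} $Z$. Let $n=|Z|$, and fix any set $W\subseteq Z$ of $m=n/k$ hubs.
\begin{enumerate}\itemsep=0pt
\item For each $z\in Z$, sample $D=\lfloor d/10\rfloor$ independent steps $z\to z'$. Call them \emph{arcs} with \emph{tail} $z$.
\item Let $Q$ be the set of vertices entered by more than $2D$ arcs. Turn each arc that does not end in $Q$ into an undirected edge.
\item Draw four independent, uniformly random $k$-to-one maps $Z\to W$. Join each vertex to its four images.
\item Remove loops and repeated edges.
\end{enumerate}}

Every degree in $H$ is at most $3D+4k+4\le0.94d+8\le d$.

\begin{proposition}[Completeness]\label{prop:yes}
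If $G$ is a \yes\ instance, then with probability at least $9/10$ there is a set $S$ with $1/4\le\mu(S)\le1/2$ and $\phiv(S)\le16/k$.
\end{proposition}
\begin{proof}
Take $U$ and $B$ from Theorem~\ref{thm:complete}. The expected number of arcs that cross the cut $(U,Z\setminus U)$ and have their tail outside $B$ is at most $3d^{-3}Dn\le n/(10k)$. With probability at least $9/10$ there are at most $n/k$ of them. Let $B'$ consist of their tails, $B$ and $W$. Then $\mu(B')\le3/k$, and every edge across the cut has an endpoint in $B'$. So $S=U\setminus B'$ satisfies $N(S)\subseteq B'$ and $1/4\le\mu(S)\le1/2$. Hence $\phiv(S)\le(3/k)/(3/16)=16/k$.
\end{proof}

\begin{proposition}[Soundness]\label{prop:no}
If $G$ is a \no\ instance, then $\phiv(H)\ge s/26$ with probability at least $7/10$.
\end{proposition}
\begin{proof}
Let $\alpha_0=1/(1000k^2)$. Since $s\alpha_0=\Omega(d^{-5/2})$, we have
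\begin{equation}\label{eq:error}
2d^{-3}\le s\alpha/100\qquad\text{for all }\alpha\ge\alpha_0/2.
\end{equation}
We first show that, outside three events of probability at most $1/10$ each,
\begin{equation}\label{eq:expand}
\mu(N(S))\ge s\,\mu(S)/25\qquad\text{whenever }\mu(S)\le1/2.
\end{equation}

\emph{Sets with $\mu(S)\le\alpha_0$.}
Let $1\le j\le\alpha_0n$. The probability that the four maps send some $j$ vertices into some $2j$ hubs is at most
\[ \binom nj\binom m{2j}\Big(\frac{2j}m\Big)^{4j}\le\Big(\frac{4e^3k^2j}{n}\Big)^j\le0.081^j. \]
These bounds sum to less than $1/10$. Outside this event, each nonempty $S$ with $\mu(S)\le\alpha_0$ has more than $2|S|$ images, so $|N(S)|\ge|S|$.

\smallskip
\emph{Sets with $\alpha_0<\mu(S)\le1/2$.}
Call a pair $S\subseteq T$ \emph{tight} if $\alpha=\mu(S)$ lies in $[\alpha_0/2,1/2]$ and $\mu(T\setminus S)\le s\alpha/20$. For a tight pair, Theorem~\ref{thm:sound} and \eqref{eq:error} give
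\[ \P[z\notin T,\ z'\in S]\ge d^{-1/4}s\alpha\Big(\frac19-\frac1{20}-\frac1{100}\Big)=\Omega(d^{-3/4}\alpha). \]
Let $j=|S|$. The number of arcs from $Z\setminus T$ to $S$ is a sum of independent indicators, with mean $Dn\cdot\Omega(d^{-3/4}\alpha)=\Omega(d^{1/4}j)$. It is zero with probability at most $\exp(-\Omega(d^{1/4}j))$. Since $|T\setminus S|\le j$, there are at most $(en/j)^{2j}=\exp(O(j\log d))$ tight pairs with $|S|=j$. Summing over $j\ge1$, with probability at least $9/10$ every tight pair has an arc from $Z\setminus T$ to $S$.

The chain preserves $\mu$, so the number of arcs entering a given vertex is a sum of independent indicators with mean $D$. By the Chernoff bound, it exceeds $2D$ with probability at most $e^{-D/3}$. So with probability at least $9/10$ we have $\mu(Q)\le10e^{-D/3}\le d^{-3}$.

Suppose both conclusions hold, and let $\alpha_0<\mu(S)\le1/2$. Put $S_1=S\setminus Q$, so that $\mu(S_1)\ge\alpha_0/2$, and put $T=S_1\cup N(S_1)$. No arc into $S_1$ was discarded in step 2, so no arc goes from $Z\setminus T$ to $S_1$. Hence the pair $S_1\subseteq T$ is not tight. As $T\subseteq S\cup N(S)$,
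\[ \mu(S)+\mu(N(S))\ge\mu(T)\ge\Big(1+\frac s{20}\Big)\big(\mu(S)-d^{-3}\big)\ge\mu(S)+\frac{s\,\mu(S)}{20}-2d^{-3}. \]
By \eqref{eq:error}, this completes the proof of \eqref{eq:expand}.

\smallskip
\emph{Sets with $\mu(S)>1/2$.}
The set $S'=Z\setminus(S\cup N(S))$ has $\mu(S')<1/2$ and $N(S')\subseteq N(S)$. So \eqref{eq:expand} gives
\[ \mu(N(S))\ge\frac s{25}\big(1-\mu(S)-\mu(N(S))\big), \]
and hence $\mu(N(S))\ge s(1-\mu(S))/26$. In all three cases, $\phiv(S)\ge s/26$.
\end{proof}

\section{Hardness of Vertex Expansion}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\gamma=d^{-15}$ and any $\delta>0$. Given an instance $G$ of $\sse(\gamma,\delta)$, output the graph $H$ of Section~\ref{sec:sample}. It has maximum degree at most $d$ and $(k|V|^2)^R$ vertices, so it is built in polynomial time for fixed $\eps$, $d$ and $\delta$. Simulating the random choices by fair bits, with total error at most $1/30$, leaves a success probability of at least $2/3$ in both propositions.

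In the \yes\ case, Proposition~\ref{prop:yes} gives a set $S$ with $1/4\le\mu(S)\le1/2$ and $\phiv(S)\le16/k\le\eps$. In the \no\ case, Proposition~\ref{prop:no} and $k\le17/\eps$ give
\[ \phiv(H)\ge\frac s{26}\ge\min\Big\{\frac1{52},\ \frac{\sqrt{\eps\log d}}{26\cdot34\sqrt{17}}\Big\}\ge\frac1{4000}\min\{1,\sqrt{\eps\log d}\}.\qedhere \]
\end{proof}

\begin{remark}\label{rem:range}
Theorem 1.3 of \cite{LRV13} is stated for all $\eps,\eta>0$ and $d\ge100/\eps$, with \no\ threshold $\min\{10^{-10},C\sqrt{\eps\log d}\}-\eta$ for a constant $C>0$. For $\eps\le1/10$ and $d\ge d_0$, Theorem~\ref{thm:main} gives this with any $C\le1/4000$, even for $\eta=0$.

For the remaining parameters, take also $C\le5/\sqrt{d_0\log d_0}$. The threshold is then at most $\min\{\eps,1\}/2$, because $d<d_0$ forces $\eps>100/d_0$. The path on $2\lceil2/\eps\rceil$ vertices has vertex expansion $2/\lceil2/\eps\rceil$, attained by its first half. It satisfies both cases at once, so the reduction can simply output it.

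Finally, the maximum degree in Theorem~\ref{thm:main} can be made exactly $d$. Join one hub to further vertices until its degree is $d$. All other degrees stay below $d$, the separator of Proposition~\ref{prop:yes} contains that hub, and adding edges cannot decrease $\phiv$.
\end{remark}

\begin{thebibliography}{ACMPS14}\small

\bibitem[ACMPS14]{ACMPS14}
Per Austrin, Kai-Min Chung, Mohammad Mahmoody, Rafael Pass, and Karn Seth, \emph{On the impossibility of cryptography with tamperable randomness}, CRYPTO, 2014.

\bibitem[BK09]{BK09}
Nikhil Bansal and Subhash Khot, \emph{Optimal long code test with one free bit}, FOCS, 2009.

\bibitem[Bon26]{Bon26}
\'Edouard Bonnet, \emph{Constant-factor hardness of treewidth and related parameters}, arXiv:2612.04558.

\bibitem[CLTZ18]{CLTZ18}
T-H. Hubert Chan, Anand Louis, Zhihao Gavin Tang, and Chenzi Zhang, \emph{Spectral properties of hypergraph Laplacian and approximation algorithms}, J. ACM, 2018. arXiv:1605.01483.

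\bibitem[DMN13]{DMN13}
Anindya De, Elchanan Mossel, and Joe Neeman, \emph{Majority is Stablest: discrete and SoS}, STOC, 2013. arXiv:1211.1001.

\bibitem[EMR22]{EMR22}
Ronen Eldan, Dan Mikulincer, and Prasad Raghavendra, \emph{Noise stability on the Boolean hypercube via a renormalized Brownian motion}, arXiv:2208.06508.

\bibitem[EWW22]{EWW22}
Ronen Eldan, Avi Wigderson, and Pei Wu, \emph{An optimal ``it ain't over till it's over'' theorem}, arXiv:2208.03450.

\bibitem[FHL08]{FHL08}
Uriel Feige, MohammadTaghi Hajiaghayi, and James R. Lee, \emph{Improved approximation algorithms for minimum weight vertex separators}, SIAM J. Comput. \textbf{38} (2008), 629--657.

\bibitem[GL21]{GL21}
Suprovat Ghoshal and Anand Louis, \emph{Approximation algorithms and hardness for Strong Unique Games}, SODA, 2021. arXiv:2005.08918.

\bibitem[IM12]{IM12}
Marcus Isaksson and Elchanan Mossel, \emph{Maximally stable Gaussian partitions with discrete applications}, Israel J. Math., 2012.

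\bibitem[LRV13]{LRV13}
Anand Louis, Prasad Raghavendra, and Santosh Vempala, \emph{The complexity of approximating vertex expansion}, FOCS, 2013. arXiv:1304.3139.

\bibitem[Man17]{Man17}
Pasin Manurangsi, \emph{Inapproximability of maximum biclique problems, minimum $k$-cut and densest at-least-$k$-subgraph from the Small Set Expansion Hypothesis}, arXiv:1705.03581.

\bibitem[MDM18]{MDM18}
Saeed Mahloujifar, Dimitrios I. Diochnos, and Mohammad Mahmoody, \emph{Learning under $p$-tampering attacks}, ALT, 2018. arXiv:1711.03707.

\bibitem[Ope26]{Ope26}
OpenAI, \emph{Constant-factor hardness of uniform sparsest cut}, preprint, September 2026, github.com/openai/math.

\bibitem[Pin73]{Pin73}
Mark S. Pinsker, \emph{On the complexity of a concentrator}, 7th International Teletraffic Congress, 1973.

\bibitem[RS10]{RS10}
Prasad Raghavendra and David Steurer, \emph{Graph expansion and the Unique Games Conjecture}, STOC, 2010, pp.~755--764.

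\bibitem[RST12]{RST12}
Prasad Raghavendra, David Steurer, and Madhur Tulsiani, \emph{Reductions between expansion problems}, CCC, 2012, pp.~64--73. arXiv:1011.2586.

\bibitem[Spa26]{Spa26}
Jack Spalding-Jamieson, \emph{Optimal average distortion for non-expansive embeddings of Euclidean metrics into the line: with applications to cut-matching games and vertex expansion}, arXiv:2610.41945.

\end{thebibliography}
\end{document}
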